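# Tree Edit Distance in $(n+k^{7/2})\,n^{o(1)}$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Bounded Tree Edit Distance (Bounded TED) problem, the input consists of two ordered labelled forests with $n$ nodes in total, and their unit-cost edit distance $k$ is to be computed quickly when $k$ is small. The best known running times are $O(n+k^6\log k)$ [Kociumaka and Shahali, 2025] and $O(nk^2\log n)$ [Akmal and Jin, ICALP 2021]. We give a randomized algorithm that works in $(n+k^{7/2})\,n^{o(1)}$ time and does not use fast matrix multiplication. Its core is deterministic: given any mapping of cost at most $k$, it computes the exact distance in $\tilde O(n+k^{7/2})$ time.

An optimal mapping can leave the given one only in regions that are almost periodic and lie around a few anchors. In these regions, all cheap comparisons of small subtrees can be precomputed. The expensive comparisons are located by sliding mappings along approximate periods and by a two-sided furthest-reaching search.

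## 1 Introduction

The edit distance $k$ of two strings of length $n$ can be computed in $O(n+k^2)$ time [LV88]. Its counterpart for hierarchical data, such as RNA structures and XML documents, is the *tree edit distance* $\mathrm{ted}(F,G)$. This is the minimum number of node insertions, deletions and relabellings that transform an ordered forest $F$ into $G$.

We write forests as balanced strings of labelled parentheses. A *mapping* is a partial matching between the nodes of $F$ and $G$ that induces an order-preserving matching of their parentheses. Its *gain* is 2 for each pair with equal labels and 1 for each other pair. Its *cost* is $|F|+|G|-\text{gain}$. The minimum cost of a mapping equals $\mathrm{ted}(F,G)$ [Tai79].

> **Bounded TED**
> **Input:** Forests $F$ and $G$ with $n$ nodes in total.
> **Output:** $k=\mathrm{ted}(F,G)$.

**Related work.** Tree edit distance can be computed in $O(n^3)$ time [DMRW09], or in $\tilde O(n^{(3+\omega)/2})$ time with fast matrix multiplication [NPS+25]. Table 1 lists the bounds that depend on $k$. The recent account in [HKNS26] names [AJ21] and [KS25] as the state of the art.

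| Time | Reference | Note |
|---|---|---|
| $O(nk^3)$ | [Tou05] | |
| $O(nk^2\log n)$ | [AJ21] | |
| $\tilde O(n+k^{15})$ | [DGH+22] | randomized |
| $O(n+k^7\log k)$ | [DGH+23] | |
| $O(n+k^6\log k)$ | [KS25] | also weighted |
| $(n+k^{7/2})\,n^{o(1)}$ | **This work** | randomized |

*Table 1: Algorithms for Bounded TED. The $\tilde O$ notation hides polylogarithmic factors.*

**Our result.**

**Theorem 1.** *Bounded TED can be solved in $(n+k^{7/2})\,n^{o(1)}$ time with high probability.*

This is a polynomial improvement for $n^{1/6+\varepsilon}\le k\le n^{2/3-\varepsilon}$. It extends the range of almost-linear time from $k\le n^{1/6}$ to $k\le n^{2/7}$. Randomization and the $n^{o(1)}$ factor are needed only to find a starting point for the following result.

**Theorem 2.** *Given $F$, $G$ and a mapping of cost at most $k$, one can compute $\mathrm{ted}(F,G)$ deterministically in $\tilde O(n+k^{7/2})$ time.*

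**Our approach.** The *excess* of two subtrees is their distance minus the difference of their sizes. Subtrees much larger than $k$ are handled by a search along heavy paths (Section 5). The difficulty is to supply this search with distances between smaller subtrees.

For excess $O(\sqrt k)$, we show that few distinct pieces of the input matter (Section 4). Pairs of larger excess fall into two cases. If a pair is not constrained by its ancestors, it must be close to a break in approximate periodicity (Section 6). Otherwise, it stalls the search on many diagonals at once, which pays for computing it (Section 7).

Several ingredients come from earlier work.

- Furthest-reaching diagonals are those of [LV88]; they were first applied to trees in [SZ90].
- Excess is the parameter used for strings in [WMMM90].
- The treatment of the two sides of a heavy path follows [Kle98, NPS+25].
- Charging deviations from a known alignment to self-similarity is an idea of [CKW23].
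- Sliding an alignment by a period inside an almost periodic region is used for strings in [CPR+24].

## 2 Reduction of Bounded TED to the Refinement Problem

> **Refinement**
> **Input:** Forests $F$, $G$ and a mapping $A$ of cost at most $k$.
> **Output:** $\mathrm{ted}(F,G)$.

**Lemma 3** ([HKNS26]). *A $2^{O(\sqrt{\log n\log\log n})}$-approximation of the value $\mathrm{ted}(F,G)$ can be computed in $O(n)$ time with high probability.*

We turn this estimate into a mapping, as was done for strings in [CGKK18].

**Lemma 4.** *A mapping of cost $\mathrm{ted}(F,G)\cdot n^{o(1)}$ can be computed in $n^{1+o(1)}$ time with high probability.*

*Proof.* Let $\alpha$ be the ratio in Lemma 3 and let $B=2^{\log^{3/4}n}$. We allow an instance to have one marked leaf in each forest, and these leaves must be matched. Lemma 3 still applies: in an instance of size $N$, replace both leaves by the same $N+1$ leaves with distinct new labels. Each estimate is a median of $O(\log n)$ runs.

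By centroid splitting, partition $F$ into $O(B)$ pieces with at most $\lceil|F|/B\rceil$ nodes each. A piece is a balanced substring with at most one balanced substring removed, and the marked leaf is a piece of its own.

Let $\mathrm{ted}\le\hat k\le\alpha\cdot\mathrm{ted}$ be an estimate. For each dividing position in $F$, consider the positions in $G$ within distance $O(\hat k)$ that lie on a grid of spacing $\max(1,\lfloor\hat k/(\alpha B)\rfloor)$ or border the marked leaf. A monotone choice of positions assigns to each piece the nodes of $G$ with both parentheses in the corresponding segments. The hole of a piece becomes a marked leaf.

Rounding an optimal mapping to the grid destroys $O(\mathrm{ted})$ pairs. So, for some choice, the distances of the pieces and the number of unassigned nodes sum to $O(\mathrm{ted})$. We estimate all $(\alpha B)^{O(1)}$ candidate subinstances and find the best choice by dynamic programming over the nesting of the pieces. Its true total is $O(\alpha\cdot\mathrm{ted})$.

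We recurse on the chosen subinstances. When $F$ has constant size, we return the identity if the forests are equal, and match only the marked leaves otherwise. The depth is $O(\log^{1/4}n)$. Each level takes $n^{1+o(1)}$ time and loses a factor $O(\alpha)$. ∎

Thus Theorem 1 follows from Theorem 2, which we prove in the rest of the paper.

**Columns.** At the price of a constant factor in $k$, assume that $A$ relabels nothing and that $k$ is a large power of 4. Put $\tau=\sqrt k$. Add to both forests a root with the same new label, matched by $A$. For the analysis, fix an optimal mapping $O$ that matches the roots.

Write the two strings in *columns* according to $A$. A column holds either two parentheses matched by $A$ or a single one; in the latter case it is *noisy*. Let $\nu(I)$ be the number of noisy columns in $I$. There are at most $2k$ in total.

Nodes matched by $A$ are *common*, and we identify their two copies. A node $u$ spans an interval $[u]$ of $\mathrm{len}(u)$ columns, and its subtree $F_u$ has $|u|$ nodes. The interval of a common node is nested with, or disjoint from, the interval of every node of either forest.

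Parentheses matched by $O$ are at most $4k$ columns apart. A *pair* $(u,v)$ will always satisfy this bound. We classify nodes and pairs as follows.

- A node is *small* if $\mathrm{len}\le100k$, and *big* otherwise. A pair is small if both its nodes are.
- A node is *short* if $\mathrm{len}\le50k$, and *long* otherwise. A pair $(u,v)$ is short if $u$ is. Short pairs are small.
- A pair $(u,v)$ with $u$ long is *pinned* if $u$ or $v$ is common, and *loose* otherwise.

**Excess.** The *$F$-loss* of a mapping is $2|F|-\text{gain}$, and the *$G$-loss* is $2|G|-\text{gain}$. Each is a sum of non-negative contributions of nodes. The *excess* is the smaller of the two losses.

Write $\delta(u,v)=\mathrm{ted}(F_u,G_v)$, so that the pair has excess $\delta(u,v)-\big||u|-|v|\big|$. The mapping $O$ is optimal inside each of its pairs. Hence neither distance nor excess increases when passing from an $O$-pair to an $O$-pair inside it.

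**Observation 5.** *The intervals of a pinned pair are nested, and its excess is at most the noise in the smaller one.*

Indeed, the intervals overlap, and we may restrict $A$ to the smaller one.

The algorithm stores upper bounds on distances of pairs. A pair is *known* if its bound is exact.

## 3 Windows

**Lemma 6.** *Let $F'$ and $G'$ have $O(k)$ nodes and let $1\le D\le w$.*

*(a) Let $B$ be an interval of length $O(w)$. In $\tilde O(kwD)$ time we can make known all pairs of distance at most $w$ and excess at most $D$ that satisfy $\mathrm{pre}(v)-\mathrm{pre}(u)\in B$. The same holds for postorder.*

*(b) In $\tilde O(k^2D)$ time we can bound the distance from $F'$ to every forest formed by the nodes within a substring of $G'$. The bound is exact if the excess is at most $D$.*

*Proof.* Klein [Kle98] defines $O(k\log k)$ subforests $X$ of $F'$, including $F'$ and all its subtrees, and assigns a side to each. If $x$ and $y$ are the outermost roots of $X$ and $Y$ on that side, then $\mathrm{ted}(X,Y)$ is the minimum of

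- $\mathrm{ted}(X-x,Y)+1$,
- $\mathrm{ted}(X,Y-y)+1$, and
- $\mathrm{ted}(F'_x-x,G'_y-y)+[\text{labels differ}]+\mathrm{ted}(X-F'_x,Y-G'_y)$.

The family is closed under this recurrence. Each $Y$ consists of the nodes with preorder at least $i$ and postorder at most $j$, for some $i,j$.

Consider a subproblem in an optimal derivation for a pair as in (a). The matched nodes preceding $X$ in preorder are the partners of those preceding $Y$, and at most $w$ nodes are unmatched. This leaves $O(w)$ values of $i$ for each $X$, and $|Y|=|X|\pm w$. It also leaves $O(w)$ values of $j$. To see this, list in postorder the nodes whose preorder is at least the smallest allowed $i$; the last node of $Y$ is at position $|X|\pm O(w)$.

We evaluate the recurrence once for each loss, treating values above $D$ as infinite. Enlarging $Y$ cannot increase the optimal $F$-loss or decrease the optimal $G$-loss. So, for fixed $i$ or fixed $j$, the values form a monotone function with $O(D)$ steps.

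For the left side, the function for $i$ agrees with that for $i+1$ while node $i$ is absent. Otherwise it is the minimum of three earlier functions plus constants. It is therefore computed in $O(D)$ time. The right side is symmetric, and switching between the two representations takes $\tilde O(wD)$ time. For (b), allow all $i$ and $j$. ∎

A column is *small* if it holds a parenthesis of a small node. We divide the columns into *windows* with $k$ small columns each. *Near* means within 200 windows. The *shift* of a small pair is the larger of the numbers of small columns between its two opening and between its two closing parentheses.

Suppose that a small pair has shift $O(w)$ and that there are $O(w)$ noisy columns near it. Restricting $A$ shows that its distance is $O(w)$. Among small nodes, its preorder difference is within $O(w)$ of a value that depends only on the window.

To *process a window with $(w,D)$* is to apply Lemma 6 to the small nodes near it. This takes $\tilde O(kw\min(w,D))$ time. It makes known all such pairs of excess $O(D)$ that start in the window.

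## 4 Obstacles and the Low-Excess Case of Refinement

A *cut* is a position between columns. It is *outer* if it is not inside a small common node. Let $\mathrm{cross}(p)$ be the number of parentheses of $F$ that $O$ matches across the cut $p$.

A node is *edited* unless $O$ matches it to a node with the same label. Let $\kappa(I)$ count the edited nodes contained in $I$. Let $\mu(I)$ count the columns of $I$ that are noisy or hold a parenthesis of an edited node; in total there are $O(k)$ such columns.

Counting parentheses gives two facts about the *displacement* of a matched parenthesis of $F$, that is, the number of columns to its partner.

- It is at least the value of cross at the cut just before it.
- It is at most $\mathrm{cross}(p)+O(\mu(I))$ if $I$ contains the parenthesis, its partner and the cut $p$, with a margin of $4k$.

Throughout, a *scale* $\lambda$ is a power of two. A common node $u$ is *dirty* if $\nu([u])>\lambda$.

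**Lemma 7.** *Let $I$ be the interval between two cuts with $\mathrm{cross}\le\lambda$, and let $\nu(I)\le\lambda$. Suppose that at most $4\lambda$ dirty nodes of $F$ are matched by $O$ and have exactly one parenthesis in $I$. Then $\kappa(I)=O(\lambda)$.*

*Proof.* Discard from $O$ the pairs of these dirty nodes, the pairs with parentheses matched across an end of $I$, and the pairs with a noisy parenthesis in $I$. This loses $O(\lambda)$.

Let $(u_1,v_1)$ be the outermost remaining pair that opens before $I$ and closes in $I$, if there is one. Its intervals are nested. Let $J_1$ be the smaller one, so $\nu(J_1)\le\lambda$. Define $(u_2,v_2)$ and $J_2$ symmetrically at the other end. Remove all pairs inside $I$, $(u_1,v_1)$ or $(u_2,v_2)$, and add the $A$-pairs inside $J_1\cup I\cup J_2$. The result is a mapping.

The removed pairs that open before $I$ number at most the opening parentheses of $J_1$ before $I$. All but $\lambda$ of those are now matched by $A$. The same holds at the other end. Inside $I$, the gain increases by at least $\kappa(I)/2-\lambda$. The claim follows from the optimality of $O$. ∎

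Let $\varepsilon$ be a sufficiently small constant with $1/\varepsilon$ an integer.

**Definition 8.** *Obstacles at scale $\lambda$* are weights in $[0,\lambda]$ on the windows with the following property. If every outer cut in an interval $I$ has $\mathrm{cross}\ge\varepsilon\lambda/4$, then the windows in $I$ weigh at most $\lambda/2+O(\kappa(I)+\nu(I))$.

Given obstacles, we group consecutive windows into *$\lambda$-blocks* of weight between $\lambda$ and $3\lambda$. If the total weight is smaller, there is one block.

**Lemma 9.** *Suppose that obstacles are given for all scales $\lambda_{\min}\le\lambda\le8k$, where $\lambda_{\min}\ge4$. In $\tilde O(n+k^2)$ time we can select $\tilde O((k/\lambda)^2)$ blocks at each scale so that the following holds for a constant $C$. Every small $O$-pair with shift $s\ge C\lambda_{\min}$ starts in a block that is selected, along with its neighbours, at some scale $\lambda\ge s/(2C)$.*

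*Proof.* **Anchors.** Fix $\lambda$. The big dirty nodes form a tree with $O(k/\lambda)$ leaves. Split it greedily into $O(k/\lambda)$ vertical paths, so that each path has at most $\varepsilon\lambda$ noisy columns in $[\text{top}]\setminus[\text{bottom}]$.

For a power of two $d\le16k$, call a path node $u$ *$d$-wide* if some node $u'$ of either forest is nested with it, satisfies $|\mathrm{len}(u)-\mathrm{len}(u')|\le d$, and opens at least $\lambda/2$ columns away from it. For each path, each $d$ and each end of the path, flag every $(\lambda/4)$-th $d$-wide node. The *anchors* are the $\lambda$-blocks of three kinds:

1. the blocks containing every $\lambda$-th noisy column;
2. the blocks containing a parenthesis of an end of a path;
3. for each path, $d$ and end, the first $O(k/\lambda)$ blocks from that end in which a flagged node opens, and symmetrically for closing parentheses.

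There are $\tilde O((k/\lambda)^2)$ anchors. Around each, select $O(1)$ $\lambda$-blocks on both sides, then $O(1)$ further $(\lambda/2)$-blocks, and so on down to $\lambda_{\min}$. This respects the claimed counts.

**An expensive interval.** Take two matched parentheses that attain the shift $s$. Let $\lambda_0$ be the largest scale with $C\lambda_0\le s$. Start with the interval between the two parentheses. For $\lambda=\lambda_0,2\lambda_0,\dots$, extend it on each side by a large constant number of $\lambda$-blocks. Stop when both extensions contain an outer cut with $\mathrm{cross}\le\lambda$; the ends of the string count as such cuts. This happens for some $\lambda\le4k$.

It suffices to find an anchor of the final scale $\lambda$ within $O(1)$ blocks of the final interval. The selection around that anchor retraces the extensions and reaches the pair at a scale of at least $\lambda_0$.

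If $\lambda=\lambda_0$, let $I_0$ be the starting interval. Otherwise, let $I_0$ be an extension of the previous step in which all outer cuts have $\mathrm{cross}>\lambda/2$. Let $I\supseteq I_0$ be minimal with both ends at outer cuts with $\mathrm{cross}\le\lambda$. If more than $\lambda$ noisy columns are in or near $I$, there is an anchor of the first kind. So assume otherwise.

We claim that $\kappa(I)$ exceeds the bound of Lemma 7. For $\lambda>\lambda_0$ this follows from Definition 8. For $\lambda=\lambda_0$, note that every small common node meeting $I$ is contained in $I$. Also, $O$ matches the nodes contained in $I$ among themselves, with $O(\kappa(I)+\lambda)$ exceptions. Hence $s=O(\kappa(I)+\lambda)$, which proves the claim for large $C$.

Therefore more than $4\lambda$ matched dirty nodes have exactly one parenthesis in $I$. They are big. By symmetry, assume that $2\lambda$ of them open in $I$.

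At least $\lambda$ of these openings have displacement at least $\lambda/2$. For openings at a cut with $\mathrm{cross}>\lambda/2$, this is immediate. The other openings lie between the two starting parentheses and are all matched beyond one of them, so at most $\lambda/2$ have a smaller displacement.

These $\lambda$ nodes are nested. If they are not on one path, there is an anchor of the second kind. So assume that they are.

**The mapping stays away from $A$.** For a path node $u$ matched to $v$, put $d(u)=|\mathrm{len}(u)-\mathrm{len}(v)|$. Let $u^*$ maximize $d(u)$ among our $\lambda$ nodes, and take the power of two with $d/2<d(u^*)\le d$. All $\lambda$ nodes are $d$-wide, and $d\ge\lambda/2$.

Suppose that matched path nodes $u_1$ above $u^*$ and $u_2$ below $u^*$ both have $d(u_i)\le\varepsilon d$. Between these two pairs, $A$ offers a mapping of cost $O(\varepsilon d)$. So $O$ costs $O(\varepsilon d)$ there, which gives $d(u^*)=O(\varepsilon d)$, a contradiction. Hence all matched path nodes between $u^*$ and one end of the path have $d(u)>\varepsilon d$.

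**Counting flagged blocks.** Consider a stretch of whole blocks between the openings of $u^*$ and of that end, not near either, in which $\lambda/4$ $d$-wide path nodes open. We show that $\mu=\Omega(\lambda)$ in or near this stretch.

For such a node $u$, one of $O(u)$ and $O^{-1}(u)$ is above $u$ and the other is below it, provided both exist. Iterate $O$ or $O^{-1}$ in the direction of the witness $u'$. As long as the nodes met are common and matched, they stay in our part of the path, and each step changes the length by more than $\varepsilon d$. So $u'$ is reached or passed within $1/\varepsilon$ steps.

If every such walk meets an unmatched or non-common node, then by injectivity there are $\Omega(\lambda)$ of those, and they open in or near the stretch. Otherwise, some step has displacement at least $\varepsilon\lambda/2$. If some outer cut of the stretch has $\mathrm{cross}<\varepsilon\lambda/4$, this forces $\mu=\Omega(\lambda)$. If none does, Definition 8 applied to one block gives the same bound.

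As $\mu$ is $O(k)$ in total, only $O(k/\lambda)$ blocks with flagged nodes lie between that end and $u^*$. A flagged node lies among or between our $\lambda$ nodes. The one closest to $u^*$ gives an anchor of the third kind. ∎

Let $C_*$ be a sufficiently large constant. An excess is *low* if it is at most $C_*\tau$, and *high* otherwise.

**Lemma 10.** *All small $O$-pairs of low excess can be made known in $\tilde O(n+k^3\tau)$ time.*

*Proof.* Call a window *stale* if no noisy column is near it and the small columns near it form a string with a period of at most $4k$. Give all other windows weight 1.

These weights are obstacles at all scales above a constant. Indeed, suppose that there is no noise and no edited node within 400 windows of a given window. Then $O$ acts on the small columns near it as a translation by at most $4k$. If the outer cuts have positive cross, the translation is non-zero and the window is stale.

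Apply Lemma 9 and process the selected $\lambda$-blocks with $(\lambda,\tau)$. Consecutive stale windows have the same shortest period by the Fine–Wilf lemma. So only the first $O(1)$ windows of each stale stretch of a block need processing, and other pairs are looked up by translation. This leaves $O(\lambda)$ windows per block. The cost per scale is $\tilde O((k/\lambda)^2\cdot\lambda\cdot k\lambda\tau)=\tilde O(k^3\tau)$.

To cover pairs whose nearby noise exceeds their shift, also process with $(\lambda,\tau)$ the windows near every $\lambda$-th noisy column. To cover constant shifts, process all windows with constant parameters. ∎

## 5 Searching along a Heavy Path

Decompose the long nodes of $F$ into heavy paths, always continuing to a long child of maximum length. For a path $H$ with top $r$, let $e(H)$ be the noise within $4k$ columns of $[r]$. The tops at one light depth are long and disjoint, so $\sum_H e(H)=\tilde O(k)$ and $\sum_H\mathrm{len}(r)=\tilde O(n)$.

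A path is *sparse* if $e(H)\le\tau$, and *dense* otherwise. There are $\tilde O(k/\tau)$ dense paths. All paths below a sparse path are sparse, and together with it they have at most $\tau^2$ loose pairs.

**Classes.** Fix $H$, with bottom $z$. The *centre* is the middle cut of $[z]$. The *base* consists of the subtrees of those children of $z$ that come within $10k$ columns of the centre. It has $O(k)$ nodes.

A node is *left*, *right* or a *spine* node according as it lies to the left of the centre, lies to its right, or contains it. Reading leftwards from the centre, list nodes in order of first appearance. Let $L$ list the left nodes, and let $L^+$ list the left and spine nodes. Define $R$ and $R^+$ symmetrically. Outside the base, $O$ preserves the three classes and all four orders.

We process $F_r$ in a fixed order, starting with the base. For each node of $H$ from the bottom up, we process its remaining left descendants, then its remaining right descendants, and then the node itself. *Time* is the number of processed nodes.

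**Configurations.** A *configuration* $(\theta,t,a,b,c)$ has a *type* $\theta\in\{(L^+,R),(L,R^+)\}$, a time $t$ and a cost $c$. At time $t$, the processed nodes of $F$ form prefixes of the two lists in $\theta$. The configuration's set $P$ of processed nodes of $G$ consists of the corresponding prefixes, longer by $a$ and $b$ respectively. Lists are padded with dummy nodes if necessary. The *excess* of the configuration is $c-|a+b|$.

In a *state*, $P$ is the set of nodes with a parenthesis in an interval around the centre. Such a set fits at least one type. A state comes with a mapping of cost at most $c$ between the processed nodes, which matches only nodes whose subtrees are fully processed.

For each interval with ends within $O(k)$ of the centre there is a start state. Its cost is the bound from Lemma 6(b) for the base and the nodes within the interval, plus the number of nodes with just one parenthesis in it.

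Let $x$ be the next node of $F$. The moves are:

- delete $x$, at cost 1;
- insert the first unprocessed node of $L^+$ or $R^+$, at cost 1;
- if $x$ and the first unprocessed node $y$ of $L^+$ are both left nodes, process their subtrees at the stored bound on $\delta(x,y)$, and symmetrically on the right;
- if $x$ is a spine node and $y$ is the first unprocessed node of both $L^+$ and $R^+$, match them at cost 0 or 1.

Matching equal subtrees, or spine nodes with equal labels, is *free*. Free moves preserve $\theta$, $a$ and $b$.

**The search with budget $E$.** We go through the costs $c=0,1,\dots,O(k)$, ignoring everything of excess above $E$. To each new state of cost $c$ we apply free moves for as long as possible. For each $(\theta,a,b)$, we then *expand* a resulting state of maximum time, generating its successors. Define

$$\mathrm{front}(\theta,a,b,c)=\max\{\,t' : (\theta,t',a',b',c')\text{ is expanded and } c'+|a-a'|+|b-b'|\le c\,\}.$$

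A configuration is *dominated* if $t\le\mathrm{front}(\theta,a,b,c)$.

**Lemma 11.** *For $1\le E=O(k)$, the search and its front take $\tilde O(\mathrm{len}(r)+k^2E)$ time.*

*Proof.* There are $O(k^2E)$ tuples $(\theta,a,b,c)$ within the budget. Each front value follows from the expanded state and the neighbouring values at cost $c-1$. It remains to perform free moves quickly.

Replace each entry of $L$ and $R$ by an identifier of its subtree up to isomorphism. Free moves on one side then amount to one longest common extension (LCE) query, capped at the next unprocessed spine nodes. Also give each spine node an identifier of its label and of its children to the left and right of the spine. After a free spine move, one LCE query on these identifiers skips all equal levels. So $O(1)$ queries suffice. ∎

**Potentials.** A configuration *touches* a pair if either node of the pair is processed. Put

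$$\Psi=t+|P|-c-\text{gain}(\text{touched pairs of }O).$$

A *goal* for a state $S$ consists of:

- a time $t_1\ge t(S)$;
- a set $M\subseteq O$ of pairs untouched by $S$ whose subtrees in $F$ are processed by time $t_1$;
- the set $Z$ of nodes of $G$ with a parenthesis in some interval that contains the interval of $S$ and all parentheses of $M$ in $G$.

The goal has cost $c_1=c(S)+(t_1-t(S))+|Z\setminus P(S)|-\text{gain}(M)$ and excess $c_1-\big||Z|-t_1\big|$. Put

$$\Phi=t+|P|-c-\text{gain}(\text{touched pairs of }M)-2|P\setminus Z|.$$

A configuration with $t\le t_1$ is *good* if $\Phi\ge\Phi(S)$. At most $\min(t_1-t,|Z\setminus P|)$ pairs of $M$ are untouched, so a good configuration satisfies

$$c+\big||Z\setminus P|-(t_1-t)\big|+|P\setminus Z|\le c_1. \tag{1}$$

In particular, its cost and excess are at most those of the goal.

Say that the goal *omits* a pair of $O\setminus M$ if the pair is untouched by $S$ but has a node in $Z$ or a node processed by time $t_1$. If $m$ pairs are omitted, then good configurations satisfy

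$$\Psi\ge\Psi(S)-2m. \tag{2}$$

**Lemma 12.**

*(a) Neither $\Phi$ nor $\Psi$ decreases when $t$ increases and $\theta,a,b,c$ are fixed.*

*(b) Dominated configurations have $\Psi\le0$.*

*(c) If $u\in H$, $v$ is a spine node, and a configuration with $t=|u|$ and $P=G_v$ is dominated, then $\delta(u,v)\le c$.*

*Proof.* (a) Suppose that one list advances by $m$ nodes in both forests, so that $t+|P|$ grows by $2m$. Since $O$ preserves the order, at most $m$ pairs become touched. If one of the new nodes of $G$ is outside $Z$, then all nodes of $M$ in this list precede it. In that case the newly touched pairs of $M$ and the new nodes outside $Z$ number at most $m$ together.

(b) The mapping of a state can be joined with the untouched pairs of $O$, so states have $\Psi\le0$. Changing $a$ or $b$ by one while increasing $c$ by one does not increase $\Psi$. Now apply (a).

(c) Take the state attaining the front, say of type $(L^+,R)$, and restrict its mapping to $F_u$ and $G_v$. Let $f_i$ and $g_i$ be the amounts by which its prefixes of the $i$-th list exceed those of $F_u$ and $G_v$; here $f_i\ge0$. The pairs with a node opening before $u$ or $v$ form a prefix in preorder, so there are at most $\max(f_1,g_1)$ of them. At most $\max(f_2,g_2)$ other pairs are lost. The cost thus grows by at most $|f_1-g_1|+|f_2-g_2|=|a-a'|+|b-b'|$. ∎

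**Lemma 13.** *Let $S$ be a generated state with a goal of cost $O(k)$ and excess at most $E$. Suppose that, whenever a good expanded state has a move along a pair of $M$, the search makes this move at its true cost. Then some good configuration at time $t_1$ is dominated.*

*Proof.* We maintain a good state, starting from $S$. By (1), it is never ignored. Replace it by the expanded state with the same $\theta,a,b,c$. If that state has time at least $t_1$, the configuration $(\theta,t_1,a,b,c)$ is as required by Lemma 12(a). Otherwise the expanded state is good; let $x$ be its next node.

If $x$ is in no untouched pair of $M$, delete it. Otherwise let $y$ be its partner. If $x$ and $y$ can be matched by a move, make it; it is not free, since free moves were exhausted. If they cannot, insert the first unprocessed node of a list in which it precedes $y$. This node is in $Z$. It is in no untouched pair of $M$, because its partner would precede $x$.

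None of these moves decreases $\Phi$, and each increases the cost, so the process ends. ∎

Let $(u,v)\in O$ with $u\in H$ have excess at most $E$. Take the start state of the minimal interval containing the centre and the partners of the base. Take the goal with $t_1=|u|$, $Z=G_v$ and all remaining $O$-pairs inside $(u,v)$, including $(u,v)$ itself. Lemma 13, inequality (1) and Lemma 12(c) give the following.

**Corollary 14.** *If the $O$-pairs inside $(u,v)$ that are not on $H$ are known, then the search makes $(u,v)$ known.*

We also use a *one-sided search*, in which the centre is at the left end of two forests, the base is empty, and all nodes are right nodes. The same proofs apply. With costs up to $w$ and budget $E$, it takes $\tilde O(wE)$ time from a single start state, after global LCE preprocessing. Run on the forests below $u$ and $v$, it makes an $O$-pair $(u,v)$ within these limits known, provided the $O$-pairs strictly inside it are known.

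**Lemma 15.** *In $\tilde O(n+k^3\tau)$ time we can make known every $O$-pair on a sparse path inside which all short $O$-pairs are known.*

*Proof.* If $e(H)=0$, all distances on $H$ are size differences. Handle the other paths bottom-up. A search with budget $e(H)$ covers the pinned pairs, by Observation 5. Then run a one-sided search for each of the at most $e(H)^2$ loose pairs, from the bottom up. The cost is $\tilde O(n+k^2\sum_H e(H)^2)=\tilde O(n+k^3\tau)$. ∎

## 6 Exposed Case of Refinement

A short $O$-pair $(x,y)$ is *exposed* if $x\in F_r$ for the top $r$ of some dense path, and no ancestor of $x$ in $F_r$ belongs to a pinned pair of $O$.

**Lemma 16.** *After Lemma 10, all exposed pairs can be made known in $\tilde O(n+k^4/\tau)$ time.*

### 6.1 Runs

Fix powers of two $\tau\le\lambda\le8k$ and $\tau\le g\le100k$. Put $\eta=\varepsilon'\tau\lambda/k$ for a constant $\varepsilon'\ll\varepsilon$. Delete all big nodes from both forests. A remaining tree of $F$ is *eligible* if its size is in $[g,2g)$ and it starts in a block that Lemma 10 selected at a scale of at least $\tau$.

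Start a one-sided search at the first eligible tree. In $G$, allow every starting node whose preorder position differs from the one given by $A$ by between $\varepsilon\min(g,\lambda)/100$ and $8k$. The furthest time reached at cost at most $\eta$ defines a *run*. Repeat from the first eligible tree that starts at least 1000 windows after this run. Give weight $\eta$ to each window in which a run starts.

**Lemma 17.** *These weights are obstacles at scale $\lambda$, and they can be computed in $\tilde O(n+k^3)$ time.*

*Proof.* Consider a run that lies, with a margin of 400 windows, in an interval as in Definition 8. Suppose that $\kappa+\nu$ on the run and its margin is at most a small constant times $\eta$.

There, $O$ matches only $O(\kappa+\nu)$ small nodes to big ones. Indeed, such pairs form nested chains, and the length of a chain is at most the length difference of its outermost pair. So $O$ restricted to small nodes has cost at most $\eta$ there, and its pairs are known.

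Both ends of the starting tree are outer cuts with $\mathrm{cross}\ge\varepsilon\lambda/4$. Hence at least $\min(g,\varepsilon\lambda/4)$ of its parentheses are matched beyond one of its ends, and $O$ starts at an allowed node. By Lemma 13 the run would be longer, a contradiction. So each run in the interval, apart from two, accounts for $\Omega(\eta)$ of $\kappa+\nu$.

A run takes $\tilde O(k(\eta+1))$ time to compute. A run starting in a stale window reaches the end of that stale stretch by free moves, at a multiple of the period. So there are $\tilde O(k^2/\tau)$ runs. ∎

### 6.2 Proof of Lemma 16

For each $g$, apply Lemma 9 to these obstacles with $\lambda_{\min}=\tau$. The *breaks* at scale $\lambda$ are:

- both ends of each run that starts in a selected block;
- every $(\lfloor\eta\rfloor+1)$-th noisy column;
- the parentheses of the tops of dense paths.

There are $\tilde O((k/\lambda)^2\,k/\tau)$ breaks. For each power of two $D$, process with $(\lambda,D)$ the $O(\lceil\lambda/D\rceil)$ windows around every break. This costs $\tilde O(k\lambda^2)$ per break and $\tilde O(k^4/\tau)$ in total.

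Suppose that an exposed pair $(x,y)$ of high excess $D$ is still unknown. Let $T$ be the maximal short subtree containing $x$, and let $J$ consist of the $\Theta(k/D)$ windows on each side of $T$, with a large constant. By the breaks at scale $8k$, we have $\nu(J)\le\tau$, and no top of a dense path has a parenthesis in $J$. In particular, no ancestor of $x$ in a pinned $O$-pair has one. We derive a contradiction.

**One side has no pinned pair.** Suppose that some pinned $O$-pair has a parenthesis of $F$ in $J$ before $T$. The last such parenthesis closes a pair $(u,v)$. Let $J_0$ be the smaller interval of this pair, and suppose that $\nu(J_0)\le\tau$.

Let $p$ be the cut after $T$, and let $p'$ be the cut after the last partner of a parenthesis before $p$. Remove $(u,v)$, the $O$-pairs inside it, and those with a parenthesis of $F$ between $u$ and $p$. The latter are short, except for at most $\tau$ loose pairs. Add the $A$-pairs inside $J_0$ and those between $J_0$ and $\min(p,p')$.

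Inside $(u,v)$, this loses $O(\tau)$. After it, the forest with the earlier cut has all but $O(\tau)$ of its nodes in this range matched to equal labels, whereas $O$ had a loss of at least $D$ on them. The gain thus increases by $D-O(\tau)>0$, which is impossible. Hence $u$ lies on a dense path.

The same argument applies after $T$. Suppose that there are such nodes on both sides. They are incomparable, so they lie on different dense paths. Both tops contain $x$, as they have no parenthesis in $J$. But the lower top does not contain the node of the other path, so it has a parenthesis in $J$, a contradiction.

By symmetry, assume that no pinned $O$-pair has a parenthesis of $F$ in $J$ before $T$.

**A cheap place and a run.** Let $C'$ be a large constant. Take the smallest power of two $Y$ such that all short $O$-pairs in $T$ and in the preceding $C'\lceil Y/D\rceil$ windows have shift at most $Y$. Call this stretch $I$.

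Some pair in $I$ has shift above $Y/2$. Also $Y=\Omega(D)$, because $\delta(x,y)\ge D$. Comparison with $A$ shows that $O$ edits $O(Y+\tau)$ small nodes in $I$, apart from those near its ends. So $I$ contains a large constant number of consecutive windows, well before $T$, with only $\gamma$ edited small nodes. Choosing $C'$ large makes $\gamma/D$ as small a constant as we wish.

Let the maximal small tree containing $x$ have size in $[g,2g)$. It is eligible, because $(x,y)$ has shift $\Omega(D)$. Lemma 9, applied to the pair of shift above $Y/2$, gives a selected block at a scale $\lambda=\Omega(Y)$.

If a run of this scale started or ended within $O(1)$ windows of $I$, then the run end closest to that pair would be a break, and $(x,y)$ would be known. Hence $I$ lies inside one run, with a large constant margin. For the same reason, $I$ and its margin contain at most $\eta$ noisy columns.

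**An approximate period.** View the mapping of the run as a partial map on small common nodes. It preserves preorder and postorder. Around $I$, it is a label-preserving bijection apart from $O(\eta)$ nodes. It therefore changes depths and sizes by $O(\eta)$, and it moves all ranks by the same amount $\Omega(\min(g,\lambda))$, up to $O(\eta)$.

Inverting it if necessary and iterating it $O(k/\lambda)$ times, we obtain a map $W$ with the following properties, for some $z=O(\tau)$ and $|T|\le\rho=O(k)$:

- it has at most $z$ exceptional nodes;
- it changes subtree sizes by at most $z$;
- it increases postorder ranks by $\rho\pm z$.

**Sliding.** Take three cuts of $F$: one between maximal short subtrees in the middle of the cheap windows, one before $T$, and one after $T$. Drop the $O(\tau)$ pairs around $I$ that involve a non-common node. Pair each cut with the cut of $G$ after the last partner of an earlier parenthesis.

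Let $(i_0,j_0)$, $(i_1,j_1)$ and $(i_2,j_2)$ count the small common nodes closed before these cuts. Let $M$ be the part of $O$ between the first two, and put $m=\min(i_2-i_1,j_2-j_1)\le\rho$. The part of $O$ between the last two has gain at most $2m-D+O(\tau)$. Replace both parts by the union of two sets:

- the pairs of $M$ with ranks at most $(i_0+\rho-2z,\ j_0+\rho-2z)$, whose gain is $2\rho-O(\gamma+\tau)$;
- the pairs $(W(u),W(v))$ for $(u,v)\in M$, whose gain is $\text{gain}(M)-O(\tau)$.

All descendants of nodes in the second set have ranks above the bounds in the first set, so the union is a mapping. Its ranks are at most $(i_1+\rho+z,\ j_1+\rho+z)$.

Discard the pairs with a rank beyond $(i_2,j_2)$. They form a suffix in postorder, so there are at most $\rho+z-m$ of them. The rest is compatible with the remaining pairs of $O$. The gain has changed by at least

$$2\rho-2(\rho-m)-(2m-D)-O(\gamma+\tau)=D-O(\gamma+\tau)>0.$$

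This contradicts the optimality of $O$. ∎

## 7 Pinned Case of Refinement

Assume that Lemmas 10, 15 and 16 have been applied. Let $H$ be a dense path with top $r$, and suppose that all $O$-pairs in the subtrees of lower dense paths are known. Then every unknown $O$-pair in $F_r$ that is not on $H$ has high excess. It is either short, or loose and on a sparse path.

**Lemma 18.** *All short $O$-pairs in $F_r$ can be made known in $\tilde O(\mathrm{len}(r)+k^{5/2}e(H))$ time.*

### 7.1 The Adaptive Search

First process the windows of the base with $(k,k)$. Then run the search with budget $E=5e(H)$. After each cost divisible by $\tau$, hold a *round* with the two steps below. At the end of a round, reschedule the pending moves of all expanded states according to the improved bounds.

We describe the steps for left nodes; right nodes are symmetric. A configuration *stands at* a left pair $(x,y)$ if $x$ is the next node of $F$ and its left prefix in $G$ ends just before $y$. For a given type, the pair determines $t$ and $a$. With $\Delta=|y|-|x|$, the *exit* of this configuration is $(\theta,\,t+|x|,\,a+\Delta,\,b,\,c+\delta(x,y))$.

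**Marks.** Let $c$ be the current cost and let $h\in[\tau,E]$ be a power of two. Consider each tuple $(\theta,a,b,c)$ within the budget with $a,b,c$ divisible by $h$, and its configuration at the time given by the front.

If the next node is a short left node, place an *$h$-mark* on the maximal short subtree $T$ containing it. The *offset* of the mark is the number of processed left nodes in $G$ minus that in $F$. For a configuration standing at $(x,y)$, the offset equals $\mathrm{post}(x)-\mathrm{post}(y)$ plus a fixed constant.

For each power of two $w$ with $h\le w=O(k)$, group the offsets into buckets of length $w$. When $T$ first has at least $w/(10h)$ $h$-marks in a bucket, apply Lemma 6(a) to $T$. Use offsets within $O(w)$ of the bucket, distance $O(w)$ and excess $O(h)$.

**Requests.** Go through the loose left pairs $(u,v)$ on sparse paths, from the bottom up. For a type $\theta$, let $t$ and $a$ be the values determined by the pair. For each power of two $D\ge4\tau$, test whether some $b$ satisfies

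$$\mathrm{front}(\theta,a,b,c-|\Delta|-D)\ge t\quad\text{and}\quad\mathrm{front}(\theta,a+\Delta,b,c-D/2)<t+|u|, \tag{3}$$

with the second tuple within the budget. If so, run a one-sided search for $(u,v)$ with budget $4D$ and costs up to $|\Delta|+4D$.

**Running time.** There are $O(k^2E/h^3)$ $h$-marks. A call to Lemma 6 costs $\tilde O(kwh)$, which is $\tilde O(kh^2)$ per mark in its bucket. So marks cost $\tilde O(k^3E/\tau)$. The same bound covers rescheduling and testing (3).

A request costs $\tilde O((|\Delta|+D)D)$. We charge it to the tuples $(\theta,a',b',c')$ such that $a'$ is within $D/16$ of the segment from $a$ to $a+\Delta$, $|b'-b|\le D/16$, and

$$0\le c'-|a'-a|-(c-|\Delta|-15D/16)<\tau.$$

There are $\Omega((|\Delta|+D)D\tau)$ such tuples, all within the budget. By (3), their fronts lie in $[t,t+|u|)$. For a fixed pair and $D$, a tuple determines the round. Its front lies in only one maximal subtree of sparse paths, so it is charged by $\tilde O(\tau^2)$ requests. Requests therefore cost $\tilde O(\tau k^2E)$.

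With $\tau=\sqrt k$, both bounds are $\tilde O(k^{5/2}e(H))$. This also covers the $\tilde O(k^3)$ time spent on the base.

### 7.2 Proof of Lemma 18

Call a configuration *ready* if it is dominated, it stands at an $O$-pair, and its exit is within the budget and has $\Psi\ge-4\tau$. By Lemma 12(b), the exit is not dominated if its cost is lowered by more than $4\tau$.

**Claim 19.** *Let a ready configuration of cost $c$ stand at a short pair $(x,y)$ of high excess $D$. Then this pair and all $O$-pairs inside it are known by cost $c+\delta(x,y)-D/2$.*

*Proof.* Choose $h$ with $D/64<h\le D/32$. Let $b'$ be the multiple of $h$ closest to $b$. Let $a'$ be any multiple of $h$ within distance $h$ of the segment from $a$ to $a+\Delta$; there are at least $1+|\Delta|/h$ choices. Round $c+|a'-a|+|b'-b|$ up to a multiple $c'$ of $h$.

Then $\mathrm{front}(\theta,a',b',c')\ge t$. Moreover,

$$c'+|a'-a-\Delta|+|b'-b|\le c+|\Delta|+4h<c+\delta(x,y)-4\tau,$$

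so this front is below $t+|x|$. Each choice of $a'$ thus places a mark on the maximal short subtree containing $x$, by cost $c+|\Delta|+4h$.

For such a mark, the left prefix in $G$ ends within $|\Delta|+h$ positions of $G_y$. So its offset is within $2(|\Delta|+h)$ of that of $(x,y)$. Take the smallest power of two $w\ge|\Delta|+h$. At least $w/(2h)$ marks fall into at most five buckets, so one bucket triggers Lemma 6. That call covers $(x,y)$ and the $O$-pairs inside it. ∎

**Claim 20.** *Let an expanded state $S$ of cost $c$ with $\Psi(S)\ge-2\tau$ have a move along a loose $O$-pair $(u,v)$ on a sparse path. If its exit has excess at most $E-2\tau$, then $(u,v)$ is known before cost $c+\delta(u,v)$.*

*Proof.* Consider an $O$-pair $(x,y)$ of high excess, equal to or inside $(u,v)$, that is loose or maximal among short pairs. By Observation 5, all its matched ancestors within $(u,v)$ are loose. Let $\ell(x,y)$ be $c$ plus the cost of $O$ on the nodes of $F_u$ and $G_v$ up to and including the subtrees of $x$ and $y$. This quantity is monotone under nesting, and $\ell(u,v)=c+\delta(u,v)$.

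Give $S$ the goal of standing at $(x,y)$, with $M$ consisting of the preceding non-loose $O$-pairs inside $(u,v)$. At most $\tau$ pairs are omitted. By (1), (2) and Claim 19, the hypothesis of Lemma 13 holds.

In the proof of that lemma, only nodes of $G_v$ are inserted, so we can keep $\theta$ and $b$ fixed. By (1), the goal itself is then a dominated configuration. It is ready, and the cost of its exit is between $\ell(x,y)$ and $\ell(x,y)+2\tau$.

We show by induction that $(x,y)$ is known after the last round before cost $\ell(x,y)$. For short pairs, this is Claim 19. For a loose pair of excess $D_0$, take $D$ with $D_0/4<D\le D_0/2$. In that round, the first part of (3) holds by domination, and the second holds by readiness. The $O$-pairs strictly inside are already known, so the request makes $(x,y)$ known. ∎

*Proof of Lemma 18.* Let $(x,y)$ be a maximal short $O$-pair that equals or contains an unknown pair. It has high excess $D$, and it is neither exposed nor in the base. So it lies inside a pinned $O$-pair in $F_r$. That pair is not on a sparse path, by Observation 5, and it is not on a lower dense path, by assumption. Hence it is on $H$ and has excess at most $e(H)$.

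Take the start state used for Corollary 14, which has $\Psi\ge0$. Let $t_1$ be the time at which $x$ is next. Let $M$ consist of all $O$-pairs outside the base whose subtrees in $F$ are processed by then. Take the minimal admissible interval for $Z$, extended on the side of $x$ up to $y$.

Only loose ancestors of $(x,y)$ are omitted, and there are at most $\tau$ of them. The goal, even when followed by $(x,y)$, has excess at most $e(H)+2\tau$. By (1), (2) and Claims 19 and 20, the hypothesis of Lemma 13 holds. We obtain a good dominated configuration at time $t_1$.

Its set $P$ does not contain all of $G_y$. Otherwise $\Phi$ would charge $2|y|$ for these nodes, whereas $\Psi$ charges only the gain inside $(x,y)$. This would give $\Psi\ge D-2\tau>0$, contrary to Lemma 12(b).

Now move the prefix on the side of $x$ so that it ends just before $y$, increasing the cost by one per step. Each step adds a node of $Z$ or removes a node outside $Z$, so the configuration remains good and dominated. By (1) and (2), it is ready. Claim 19 completes the proof. ∎

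*Proof of Theorem 2.* If the root is short, then $n=O(k)$ and we use the cubic algorithm [DMRW09]. Otherwise, apply Lemmas 10, 15 and 16. Then handle the dense paths bottom-up. For a path $H$ with top $r$:

1. Apply Lemma 18, making all short $O$-pairs in $F_r$ known.
2. Repeat the procedure of Lemma 15 on the sparse paths in $F_r$, making their $O$-pairs known.
3. Run the search with budget $k$, making the $O$-pairs on $H$ known by Corollary 14.

In the end, the pair of roots is known. If there are no dense paths, it has low excess and is already known by Lemma 15.

Step 1 costs $\tilde O(n+k^{7/2})$ in total, because $\sum_H e(H)=\tilde O(k)$. Step 2 revisits each sparse path $O(\log n)$ times. Step 3 costs $\tilde O(\mathrm{len}(r)+k^3)$ for each of the $\tilde O(\sqrt k)$ dense paths. The total is $\tilde O(n+k^{7/2})$. ∎

**Remark.** The exponent $7/2$ balances the terms $k^3\tau$ and $k^4/\tau$, and we do not claim that it is optimal. Whether $\tilde O(n+k^3)$ time is achievable remains open.
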